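# A short proof of Datta's big disk–little disk theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta proved that a relatively exact Lagrangian cobordism in $\mathbb R^4$ forces an area inequality between disks bounded by the diagrams of its ends. We give a short proof. One formula doubles the cobordism to a closed immersed Lagrangian with an involution. The given disk then moves in a one-dimensional family of holomorphic polygons. If the family is a circle, the involution has a second fixed point on it. If not, a smaller disk breaks off. The proof uses no gluing, and it shows that the exactness and area hypotheses can be dropped.

## 1. Introduction

### Definitions

Give $\mathbb R^4$ the form $\omega=dx_1\wedge dy_1+dx_2\wedge dy_2$, and put $z=x_1+iy_1$. A *cobordism* is a compact, connected, oriented, embedded Lagrangian surface $L\subset\{a\le y_2\le b\}$ that meets the hyperplanes $y_2=a,b$ transversally and exactly in its boundary. We assume that $z$ projects the lower and upper boundary links to immersed curves $D_-$ and $D_+$ with only transverse double points. Either diagram may be empty. The *upper strand* at a crossing is the one with larger $x_2$.

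A *disk* is an orientation-preserving immersion of the closed unit disk $\mathbb D$ into the plane, with boundary on $D_-$ or on $D_+$ and with finitely many convex corners at crossings. Disks are taken up to reparametrization, and their area is counted with multiplicity. The sides of a disk lift to $\partial L$. The disk is *aligned* if its sides all agree, or all disagree, with the orientation of $\partial L$.

A corner is *positive* if the boundary, run anticlockwise, passes there from the upper strand to the lower one. Otherwise it is *negative*. Positive corners on $D_+$ and negative corners on $D_-$ are called *outward*. The others are called *inward*.

Throughout, **$A$ is an aligned disk all of whose corners are outward, and $Q$ is the set of crossings at which it has a corner.**

A disk $B\ne A$ is *little* if all its outward corners lie at $Q$, and it either has an inward corner or has a corner at every point of $Q$. This restates the four cases (a)–(d) of [D, Definition 1.3].

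### Known results

Sabloff and Traynor [ST] answered a question of Eliashberg using generating families. They showed that symmetric figure-eight curves must grow or shrink along a cobordism, according to the sign of the crossing. Datta extended this to general diagrams. Put $\mathfrak a=|\int_{D_\pm}x_1\,dy_1|$.

**Theorem D** ([D, Theorem 1.4]). *Suppose that $\omega(\pi_2(\mathbb R^4,L))\subset\mathfrak a\mathbb Z$, and that $\mathfrak a=0$ or $\operatorname{area}A\le\mathfrak a$. Then there is a little disk $B$ with $\operatorname{area}B\le\operatorname{area}A$. Equality can hold only if $A$ and $B$ share all corners and $[A]=[B]\in\pi_2(\mathbb R^4,T)$ for every Lagrangian tangle $T$ with diagrams $D_\pm$.*

Under these hypotheses Datta calls $L$ *relatively exact* and $A$ *big*. Tangles are recalled in §6. She works with diagrams up to diffeomorphisms preserving orientation, signs and areas of regions, which does not affect the statement. Hers is the only proof I know of.

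### What is new

Call a disk *admissible* if it has an inward corner and all its outward corners lie at $Q$. Admissible disks are little.

**Theorem 1.** *For any cobordism $L$ and any $A$ as above, one of the following holds.*

1. *There is an admissible disk $B$ with $\operatorname{area}B<\operatorname{area}A$.*
2. *There is a disk $B\ne A$ with the same area and corners as $A$, whose sides are homotopic in $L$, relative to their endpoints, to those of $A$. If there are no corners, this means that $\partial A$ and $\partial B$ are freely homotopic in $L$.*

Neither hypothesis of Theorem D is needed. We keep Datta's basic idea of deforming $A$ through holomorphic polygons, and replace the main technical steps of her proof.

| In [D] | Here |
|---|---|
| Collars and isotopies that flatten the ends without changing the diagrams (§§2.2, 2.3, 3.1) | Formula (2) |
| Automatic transversality for disks with corners (§5.2) | The usual genericity argument |
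| Positivity of intersections, to show that $A$ is an endpoint of the moduli space (§6.1) | A reflection of a circle has two fixed points |
| Switching and gluing arguments that classify the broken disks (§§6.2–6.4) | Additivity of one positive integer, and a walk in a tree |

No result of [D] is used. The analytic inputs are the general facts (F1)–(F4) in §3. The argument also handles branched limits, so the disk $B$ it produces is immersed and has convex corners.

Several devices are borrowed. Pinching a cobordism and confining curves by the open mapping theorem is the bottleneck method of Biran and Cornea [BC2]; see also [H]. Slitting polygons is familiar from Chekanov's work [C]. Obtaining transversality near a puncture follows Ekholm, Etnyre and Sullivan [EES].

## 2. Cutting planar polygons

A *branched disk* is a map from $\mathbb D$ to the plane, with boundary on one of the diagrams, that takes each triangle of a finite triangulation homeomorphically onto a triangle of a curvilinear triangulation of the plane, preserving orientation. We require the diagram to lie in the 1-skeleton. Its *corners* are the points where the boundary changes strand. Signs and admissibility are defined as before.

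Each point of $\mathbb D$ has a total angle $\alpha$. A *branch point* is an interior point with $\alpha>2\pi$. A *reflex point* is a boundary point with $\alpha>\pi$. Disks are exactly the branched disks with neither.

A non-constant holomorphic polygon in the plane is topologically a power map near each point, so it is a branched disk. Every disk has a holomorphic parametrization, by the Riemann mapping theorem. If $\kappa$ is the total turning of the tangent line along the sides, the Gauss–Bonnet formula reads
$$\kappa+\sum_{\text{boundary}}(\pi-\alpha)+\sum_{\text{interior}}(2\pi-\alpha)=2\pi. \tag{1}$$

**Lemma 2.**

(a) *If $P$ is an admissible branched disk, there is an admissible disk of area at most $\operatorname{area}P$.*

(b) *If two corners of $A$ lie at the same crossing, there is an admissible disk of area less than $\operatorname{area}A$.*

*Proof.* Both parts use the following operation, which we call *slitting*. Take a branched disk without branch points, and a lift of a strand that leaves a boundary point into the interior. Cut along this lift, going straight at crossings, until it first meets the boundary or the cut already made. This must happen because the preimage of the diagram is a finite graph. We obtain two branched disks of smaller area.

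Suppose the cut ends over a crossing. Say it arrives on the strand $e$, at a place where the boundary (including the cut so far) passes from $e'$ to $e''$. Then one piece passes from $e'$ to $e$, and the other from $e$ to $e''$. There are only two strands. So either the corners there are unchanged, or $e'=e''\ne e$. In the latter case one piece gains an inward corner and the other gains an outward corner.

(a) We first remove the branch points. Let $\zeta$ be one, and choose a generic embedded path from $P(\zeta)$ to infinity. Follow two of its lifts from $\zeta$ simultaneously, until one reaches $\partial\mathbb D$. Their union is an arc that $P$ folds in half at $\zeta$. Cut along this arc, and zip each of its two banks to itself by the fold.

The result is one branched disk, or two if both lifts reached the boundary. The corners and the total area are unchanged, and $\sum_{\text{interior}}(\alpha-2\pi)$ has dropped by $2\pi$. Keep a piece with an inward corner, and repeat until there are no branch points.

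Now suppose there is a reflex point. Slit along the straight continuation of the incoming side, which points into the interior. This creates no corner at the start of the cut. If two corners are created at its end, keep the piece with the new inward corner. Otherwise keep a piece with an old inward corner. In both cases the piece kept is admissible. Its area is a smaller sum of areas of regions of the diagram, so the process stops, and it stops at a disk.

(b) The two corners have the same sign, so the boundary leaves both along the same strand. Since $A$ is aligned, it leaves both in the same direction. Follow the two boundary paths at unit speed. If they never parted, $\partial A$ would cover a closed curve $k\ge2$ times. This is impossible, because its turning number is $1$ by (1).

So the paths part at a crossing $q$. All corners are convex, so one path turns left and the other goes straight. In particular $q\in Q$. At the point where the boundary goes straight, slit $A$ along the other strand. The corners created at the start lie at $q$. Since $A$ has no reflex points, the cut ends transversally on a straight piece of boundary or of the cut. Hence one piece gains an inward corner there, and that piece is an admissible disk. ∎

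By (b), **we may assume from now on that the corners of $A$ lie at distinct crossings.**

## 3. The double

We make three normalizations by affine symplectic maps.

- Rescale and translate $(x_2,y_2)$ so that $[a,b]=[-1,1]$.
- Apply $(x_2,y_2)\mapsto(-x_2,-y_2)$ if necessary, so that $A$ lies on $D_+$. This exchanges the diagrams and reverses the signs, so outward corners stay outward.
- Apply $(x_1,y_1,x_2,y_2)\mapsto(x_1,\,y_1+cy_2,\,x_2-cx_1,\,y_2)$ with generic $c$, so that $x_2$ is non-constant on each circle of $\partial L$. This only translates the diagrams.

Let $M=\mathbb C\times(\mathbb C/2\pi i\mathbb Z)$, with coordinates $z$ and $w=s+it$ and the exact symplectic form $dx_1\wedge dy_1+ds\wedge dt$. Define
$$\Sigma=\{(p,t)\in L\times\mathbb R/2\pi\mathbb Z:\ y_2(p)=\cos t\},\qquad \iota(p,t)=\big(z(p),\ -x_2(p)\sin t+it\big). \tag{2}$$
The surface $\Sigma$ is the double of $L$, so it is closed and orientable. If $(\theta,y_2)$ are coordinates near $\partial L$, then $(\theta,t)$ are coordinates on $\Sigma$.

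The *walls* $t=0$ and $t=\pi$ cut $M$ into two *halves*. The substitution $y_2=\cos t$, $s=-x_2\sin t$ identifies each half symplectically with the slab $|y_2|<1$. It identifies the part of $\iota(\Sigma)$ in that half with the interior of $L$.

The surface $\iota(\Sigma)$ meets the walls exactly in $D_+\times\{0\}$ and $D_-\times\{i\pi\}$. Over $D_\pm$ we have
$$\partial_\theta\iota=(\partial_\theta z,\,0),\qquad \partial_t\iota=(0,\ i\mp x_2). \tag{3}$$
So $\iota$ is a Lagrangian immersion. Its double points are the crossings of $D_\pm$, and they are transverse. The involution
$$\rho(z,w)=(z,-w)$$
satisfies $\rho\,\iota(p,t)=\iota(p,-t)$. It exchanges the halves and fixes the planes $w=0$ and $w=i\pi$ pointwise.

### Polygons

Choose a neighbourhood $N=\{|\sin t|\le\delta\}$ of the walls so thin that the level sets of $t$ in $\iota^{-1}(N)$ consist of circles on which $x_2$ is non-constant. Choose $C=\{|z|\le R,\ |s|\le R\}$ containing $\iota(\Sigma)$ in its interior. Let $\mathcal J$ be the space of tame, $\rho$-invariant almost complex structures on $M$ that are standard outside $C$ and along the two fixed planes, and for which $w$ is holomorphic on $N$. It contains the standard structure.

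For $J\in\mathcal J$, a *polygon* is a non-constant continuous map $u:\mathbb D\to M$ of finite area that is $J$-holomorphic in the interior. Its boundary must lift continuously to $\Sigma$, except at finitely many *corners*, where it changes sheet at a double point. The sheets correspond to the strands of the crossing, so each corner is outward or inward as before. Polygons are taken up to reparametrization. They lie in $C$, by the maximum principle.

A polygon is *horizontal* if it lies in one of the two fixed planes. It is then a branched disk. We regard $A$ as a horizontal polygon.

An interior point $\zeta$ is *injective* if $du(\zeta)\neq0$ and $u^{-1}(u(\zeta))=\{\zeta\}$. This is an open condition. We call $u$ *somewhere injective* if it maps an injective point to the interior of $C$. We call $u$ *regular* if its linearized Cauchy–Riemann operator, including variations of the conformal structure of the domain, is onto.

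### Standard facts

**(F1) Index** ([AJ, §4], [S, §11]). Near a regular polygon that is immersed or somewhere injective, the polygons with the same $m$ corners form a manifold whose dimension is the index $\mu+m-1$. Here $\mu$ is the Maslov index of the loop of tangent planes along the boundary. At a corner both planes are products of two lines, by (3), and the loop is closed by turning each line clockwise through an angle less than $\pi$.

**(F2) Line bundles** ([S, §11]; [MS, Theorem C.1.10] when there are no corners). Consider a Cauchy–Riemann operator on a line bundle over $\mathbb D$, with a real line boundary condition that jumps transversally at the corners. Define its Maslov index $\mu$ as in (F1). The operator has index $\mu+1$, and it is onto if $\mu\ge-1$.

**(F3) Gromov compactness** ([IS], [AJ, §4]). A sequence of polygons $u_n$ with fixed corners and bounded area has a subsequence converging to a stable map. There are no spheres, by exactness. After collapsing the constant components, the limit consists of polygons $v_1,\dots,v_k$ whose domains are joined at boundary points into a tree. Several domains may meet at one point. Moreover:

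- (i) $\int_{\partial u_n}\beta\to\sum_j\int_{\partial v_j}\beta$ for every closed 1-form $\beta$ on $\Sigma$. In particular, areas add.
- (ii) Count outward corners as $+1$ and inward corners as $-1$. At each point of the tree, the corners of the $v_j$ there have the same total as the corners of $u_n$ converging to that point.
- (iii) If $k=1$ and the corners of $u_n$ lie at distinct double points, then $u_n\to v_1$ as polygons.

Statement (ii) holds because each side of a shrinking neck stays on one sheet, so the corners at a node cancel, and because the corners of a constant component alternate in sign. In (iii), stability leaves no room for constant components, since two corners would have to have the same image.

**(F4) Simple disks** (Lazzarini [L]; see also [BC1, Theorem 3.3.1]). Let $u$ be a non-constant $J$-holomorphic disk with boundary on an embedded Lagrangian. Either $u$ is *simple*, meaning that its injective points are dense, or its relative homology class is a sum of at least two classes of simple disks whose images lie in that of $u$. Repetitions are allowed.

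## 4. Polygons on the double

**Lemma 3.** *Let $u$ be a non-horizontal polygon, and put $f=w\circ u$.*

(a) *$f$ is not constant on any non-empty open subset of $u^{-1}(N)$.*

(b) *$u$ meets the walls only at its corners. Away from the corners it therefore lies in one half.*

(c) *All corners of $u$ are outward.*

(d) *If some double point is the image of exactly one corner, then $u$ is somewhere injective.*

*Proof.* (a) Otherwise, by unique continuation, $u$ lies in a $J$-holomorphic plane $\{w=c\}\subset N$. This plane is off the walls, since it meets $\iota(\Sigma)$ and $u$ is not horizontal. So $\partial u$ is a loop in a level circle of $t$, and $x_2$ is constant along it. The loop must miss a point of that circle, so it is contractible. Then $u$ has zero area by Stokes' theorem, a contradiction.

(b) By (a), $f$ is an open map at interior points that map near a wall. Hence $f(\operatorname{int}\mathbb D)\cap\{t=0\}$ is a bounded open subset of the real line. Its frontier lies in $f(\partial\mathbb D)\cap\{t=0\}\subset\{0\}$. A non-empty bounded open subset of $\mathbb R$ has at least two frontier points, so this set is empty. The same argument applies at $t=\pi$.

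Suppose a boundary point other than a corner maps to a wall. The harmonic function $t\circ u$ has an extremum there, so its tangential derivative vanishes. By (3), the tangential derivative of $f$ vanishes too. Since $f$ is holomorphic, $df=0$ at that point. This contradicts Hopf's boundary lemma.

(c) Applying $\rho$ if necessary, assume that $u$ lies in $-\pi\le t\le0$. Consider a corner on $D_+$, with a small half-disk neighbourhood $H\subset\mathbb D$. Let $h_{\rm in}$ and $h_{\rm out}$ be the values of $x_2$ on the incoming and outgoing strands.

By (b), the loop $f(\partial H)$ lies in the open lower half-plane, except for one passage through $0$. By (2), it arrives at $0$ tangent to the ray through $h_{\rm in}-i$ and leaves tangent to the ray through $h_{\rm out}-i$. Fix $h$ strictly between $h_{\rm in}$ and $h_{\rm out}$. For small $r>0$, the winding number of the loop about $r(h-i)$ is therefore
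$$\operatorname{sign}(h_{\rm in}-h_{\rm out}).$$
This number counts the preimages of $r(h-i)$ in $H$ with multiplicity, so it equals $+1$. Thus the corner is positive.

On $D_-$ the loop lies above $-i\pi$, and the rays have directions $h_{\rm in}+i$ and $h_{\rm out}+i$. The winding number is then $\operatorname{sign}(h_{\rm out}-h_{\rm in})$, so the corner is negative.

(d) The count in (c) gives a unique preimage $\zeta_r\in H$, and $df(\zeta_r)\ne0$. As $r\to0$, the point $\zeta_r$ tends to the corner. By (b) and the hypothesis, $u(\mathbb D\setminus H)$ stays away from the double point. So $\zeta_r$ is injective for small $r$. ∎

**Lemma 4.** *For generic $J\in\mathcal J$, every non-horizontal, somewhere injective polygon is regular.*

*Proof.* This is the usual Sard–Smale argument [MS, §3.2]. We check that $\mathcal J$ contains enough variations. Let $\eta$ annihilate the image of the linearized operator at $u$, with $J$ also allowed to vary. By unique continuation, it suffices to show that $\eta$ vanishes on some open set.

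Take a small open set $U$ of injective points mapping into the interior of $C$. By Lemma 3(b), $\rho(u(U))$ misses the image of $u$, so $\rho$-invariance is no constraint. By Lemma 3(a), we may shrink $U$ so that either $u(U)$ misses $N$, or $u(U)\subset\operatorname{int}N$ and $df\ne0$ on $U$.

In the first case, variations of $J$ produce every $(0,1)$-form supported in $U$. In the second case they produce all those with values in $\ker dw$. Variations of the conformal structure of the domain produce those with values in $\operatorname{im}du$, which is a complement to $\ker dw$. In both cases $\eta|_U=0$. ∎

Fix such a $J$. A *$Q$-polygon* is a polygon whose corners are outward and lie at distinct points of $Q$. It may have no corners. We now attach an integer to each $Q$-polygon.

Orient $\Sigma$ so that $(\partial_\theta,\partial_t)$ is positive along $t=0$ when $\theta$ follows the orientation of $\partial L$. Let $\vartheta:\Sigma\to\mathbb R/2\pi\mathbb Z$ be the argument of $dz\wedge dw$ on a positive basis of the tangent plane. By (3), over $D_\pm$ and with $\theta$ suitably oriented,
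$$\vartheta=\arg\partial_\theta z+\arg(i\mp x_2),$$
where we take the second argument in $(0,\pi)$.

Pass from the upper sheet to the lower sheet at $q\in Q$. The second term jumps by some $\tau_q\in(-\pi,0)$. **Because $A$ is aligned**, the first term jumps, modulo $2\pi$, by the exterior angle $\varepsilon_q\in(0,\pi)$ of $A$. Hence for every $Q$-polygon $u$ the number
$$d(u)=\frac1{2\pi}\Big(\int_{\partial u}d\vartheta+\sum_{\text{corners }q}(\varepsilon_q+\tau_q)\Big) \tag{4}$$
is an integer. The clockwise rotations in (F1) have signed angles $\varepsilon_q-\pi$ and $\tau_q$. So $\mu=2d(u)-m$, and the index of $u$ is $2d(u)-1$.

**Lemma 5.** *Every $Q$-polygon $u$ has $d(u)\ge1$, and $d(A)=1$. If $d(u)=1$, then $u$ is regular. In that case $u$ is either non-horizontal and somewhere injective, or a disk that is isolated among horizontal polygons.*

*Proof.* There are three cases.

*Horizontal polygons.* The term $\arg(i\mp x_2)$ and its jumps $\tau_q$ together contribute zero to (4). So $2\pi d(u)=\kappa+\sum\varepsilon_q$, and (1) gives
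$$2\pi(d(u)-1)=\sum_{\text{corners}}(\alpha-\pi+\varepsilon_q)+\sum_{\text{other boundary points}}(\alpha-\pi)+\sum_{\text{interior}}(\alpha-2\pi).$$
A positive corner at $q$ has angle $\pi-\varepsilon_q+j\pi$ for some integer $j\ge0$. So every term is non-negative, and all vanish exactly when $u$ is a disk. In particular $d(A)=1$.

Suppose $d(u)=1$. The linearized operator commutes with $d\rho$, so it splits into a planar part and a normal part. The normal boundary lines $\mathbb R(i\mp x_2)$ never become real, even during the closing rotations, so their Maslov index is $0$. By (F2), the normal part is onto and has index $1$. The planar part therefore has index $0$. It is onto as in Lemma 4, since here variations of the conformal structure produce every form supported in the interior. Thus $u$ is regular and is isolated among horizontal polygons.

*Non-horizontal polygons with a corner.* These are somewhere injective by Lemma 3(d), hence regular. So $2d(u)-1\ge0$, which gives $d(u)\ge1$.

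*Non-horizontal polygons without corners.* By Lemma 3(b), such a polygon lies in one half, where $\iota$ is an embedding. If it is simple, then it is somewhere injective and regular, so again $d(u)\ge1$. If not, (F4) writes $d(u)$ as a sum of at least two such values, so $d(u)\ge2$. ∎

## 5. Proof of Theorem 1

Let $\mathcal M$ be the connected component of $A$ in the space of polygons with the same corners as $A$. Area and $d$ are constant on $\mathcal M$. By Lemma 5 and (F1), $\mathcal M$ is a connected 1-manifold without boundary.

**Suppose $\mathcal M$ is compact.** Then it is a circle. The involution $\rho$ fixes $A$, so it acts on $\mathcal M$. By Lemma 3(b), its fixed points are exactly the horizontal polygons. By Lemma 5, these are disks and they are isolated.

An involution of a circle with an isolated fixed point has exactly two fixed points. So $\mathcal M$ contains a disk $B\neq A$. A path from $A$ to $B$ in $\mathcal M$ gives homotopies between their sides in $\Sigma$. Projecting these to $L$ gives alternative 2.

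**Suppose $\mathcal M$ is not compact.** Apply (F3) to a sequence with no convergent subsequence. By (iii), its limit has $k\ge2$ pieces $v_1,\dots,v_k$. By (i), each has smaller area than $A$.

Some piece has an inward corner. Otherwise, by (ii), the corners of $A$ are distributed among the pieces, each occurring once, and there are no other corners. The pieces are then $Q$-polygons, and (i), (4) and Lemma 5 give the contradiction
$$1=d(A)=\sum_j d(v_j)\ge k\ge2.$$

Start at a piece with an inward corner. Suppose it has an outward corner at a crossing outside $Q$. No corner of the sequence converges to that point of the tree. So by (ii), another piece has an inward corner at the same point. Move to that piece and repeat.

We enter each piece at an inward corner and leave it at an outward one, so the walk never backtracks. The tree is finite, so the walk stops. It stops at a piece $v$ that has an inward corner and whose outward corners all lie at $Q$.

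By Lemma 3(c), $v$ is horizontal. It is therefore an admissible branched disk of smaller area than $A$. Lemma 2(a) gives alternative 1. ∎

**Remark.** Fact (F4) is used only for polygons without corners. Under the hypotheses of Theorem D, such polygons have area in $\mathfrak a\mathbb Z$, so they cannot occur among the $v_j$. For Theorem D itself, (F4) is thus needed only when $A$ has no corners.

## 6. Proof of Theorem D

In both alternatives of Theorem 1, $B$ is little. The areas are equal only in alternative 2, where $A$ and $B$ share all corners. It remains to check that in this case $[A]=[B]$ for *every* tangle.

A *Lagrangian tangle* $T$ with diagrams $D_\pm$ is the image of a compact connected oriented surface $\widetilde T$ under a Lagrangian immersion into a slab. It is embedded in the interior and transverse to the two boundary hyperplanes. Its boundary consists of $D_-$ and $D_+$, placed at $x_2=0$, with signs read from nearby slices. The closure of one half of $\iota(\Sigma)$ is an example. Datta also requires relative exactness, which we do not need.

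Identify $\partial\widetilde T$ with $\partial L$ through the diagrams. Since $\pi_2(\mathbb R^4,T)\cong\pi_1(T)$, it suffices to find the homotopies of alternative 2 in $\widetilde T$. If they exist in $\partial L$, we are done.

Otherwise we use two facts about a compact connected oriented surface. Its boundary circles are $\pi_1$-injective unless it is a disk. Two distinct boundary circles are freely homotopic only if it is an annulus. So either $L$ is a disk, or there are no corners and $L$ is an annulus bounded by $\partial A$ and $\partial B$.

In both cases $L$ and $\widetilde T$ induce the same boundary orientation, up to an overall sign. This is clear for one circle. For two, note that $\partial A$ and $\partial B$ each have turning number $1$, while an oriented boundary has total turning number $0$, by Stokes' theorem for $d\vartheta$. So both oriented boundaries are $\pm(\partial A-\partial B)$.

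The oriented diagrams determine the Euler characteristic:
$$\chi(L)=\operatorname{writhe}D_+-\operatorname{writhe}D_-.$$
This is [ST, (1.1)], and it follows by counting the intersections of $L$ with a small translate in the $x_2$-direction. Applying it also to $T$ with a thin collar removed gives $\chi(\widetilde T)=\chi(L)$.

So $\widetilde T$ is a disk in the first case, and an annulus with oriented boundary $\pm(\partial A-\partial B)$ in the second. In both cases the required homotopies exist. ∎
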